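\documentclass[12pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\fa}{\mathfrak a}
\newcommand{\cB}{\mathcal B}
\newcommand{\cI}{\mathcal I}
\newcommand{\uz}{{\underline z}}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\ann}{Ann}
\DeclareMathOperator{\Cat}{Cat}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}

\begin{document}
\title[A finite Macaulay correspondence]{{\bf A finite Macaulay correspondence in every dimension, with sharp bounds}}
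\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Elias and Rossi describe the inverse system of a Gorenstein $k$-algebra of positive dimension by infinitely many polynomials subject to infinitely many conditions. We show that one polynomial over a Noether normalization and one rank condition suffice. Apart from hypersurfaces, the polynomial has degree at most twice the socle degree of the Artinian reduction. The correspondence extends to Cohen--Macaulay algebras of any type. In the graded case it involves only finitely many scalars, and we find in every codimension the exact order at which the inverse system can be truncated.
\end{abstract}

\maketitle

\section{Introduction}

Gorenstein ideals are classified in low codimension. They are complete intersections in codimension at most two, and Pfaffian ideals in codimension three, \cite{BE77}. In arbitrary codimension the basic tool is the correspondence of Macaulay, \cite{Mac16}, \cite{IK99}, which encodes an Artinian Gorenstein $k$-algebra in a single divided power polynomial.

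Elias and Rossi carried this correspondence to dimension $d>0$ in \cite[Theorem 3.8]{ER17}. The single polynomial is replaced by an infinite family $\{H_L\}_{L\in\mathbb N_+^d}$, which has to satisfy a condition on annihilators at every index. Masuti and Tozzo treated level algebras, \cite{MT18}, and Schulze and Tozzo all Cohen--Macaulay algebras, \cite{ST19}, again by infinite families with infinitely many conditions.

Less is known about finite versions. In the graded case a finite part of the family determines the algebra, provided that the algebra is already known to exist, \cite[Proposition 4.2]{ER17}. The question of which finite families come from an algebra is studied for $d=1$ in \cite{ER21}, where a criterion is given in terms of standard bases. Reduced sets of points are treated in \cite{ER23}.

\medskip
Our aim is to make the correspondence itself finite, and as short as possible. Let $S=k[\![z_1,\dots,z_d]\!]$ and $R=S[\![y_1,\dots,y_c]\!]$, with $k$ any field. Fix an Artinian reduction of embedding dimension $c$, length $e$ and socle degree $s$. We prove that the Gorenstein quotients of $R$ with this reduction are in bijection with the normalized polynomials in $Y_1,\dots,Y_c$ over $S$, of degree at most $2s$, which lift the Artinian dual generator and whose middle catalecticant matrix has rank $e$ (Theorem \ref{main}). For hypersurfaces the degree is $2s+1$. Degree $2s+1$ also serves for Cohen--Macaulay algebras of any type $\tau$, with $\tau$ polynomials and two catalecticant matrices. The coefficients are power series, which is unavoidable already for hypersurfaces.

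In the graded case $s$ is the Castelnuovo--Mumford regularity, and the data are finite over $k$. The Gorenstein algebras with Artinian dual generator $H$ correspond to the forms $D$ such that
$$
z_i^t\circ D=0\ \ (1\le i\le d),\qquad (z_1\cdots z_d)^{t-1}\circ D=H,\qquad \dim_k\langle D\rangle=t^de,
$$
and there is a similar statement for any type (Theorem \ref{graded}). Here $t$ is any integer with $t\ge t^*$, where $t^*$ is given by the following table.
\begin{equation}\label{table}
\begin{array}{l|cccc}
 & c=1 & c=2 & c=3 & c\ge4\\ \hline
\text{Gorenstein} & s+2 & s+1 & s & s+1\\
\text{Cohen--Macaulay} & s+2 & s+1 & s+2 & s+2
\end{array}
\end{equation}
In particular the existence hypothesis of \cite[Proposition 4.2]{ER17} is always satisfied (Corollary \ref{families}). In Section 4 we prove that no entry of the table can be lowered, for any field, any $d\ge1$ and any $s\ge2$. We also show that the degrees in the local Gorenstein statement are optimal for $s\ge3$.

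\medskip
Several ideas come from earlier work. Macaulay duality over a base ring is developed in \cite{Ems78}, \cite{Jel18} and \cite{KK22}; for the base $k[z]/(z^t)$ see also \cite{IMM18}. The passage from a family $\{H_L\}$ to its limit is in \cite{ST19}. The construction of multiplication operators from a truncated linear form is the method of the flat extension theorems of Curto--Fialkow and Laurent--Mourrain, \cite{CF96}, \cite{LM09}. Applied to the monomials of degree at most $s$, these theorems require data of degree $2s+2$. Catalecticant schemes in high degree are compared with the Hilbert scheme in \cite{BK24}. Extending a graded ring order by order is classical, see \cite{Rei90}, and the kernel of $\Sym^2I\to I^2$, which carries our obstructions, is studied in \cite{SV81}. These methods show that some finite bound exists. To reach the optimal ones we prove that the last obstructions vanish automatically (Lemmas \ref{commute} and \ref{degrees}).

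\section{Inverse systems and liftings}

Let $k$ be a field and let $c,d\ge1$. We keep $S$ and $R$ as above and set
$$
\n=(z_1,\dots,z_d),\qquad Q=k[y_1,\dots,y_c],\qquad \m=(y_1,\dots,y_c)\subset Q.
$$
The ring $R$ acts by contraction $\circ$ on the divided power ring $\Gamma=k_{DP}[Z,Y]$. We regard $G\in\Gamma$ as the linear form $G(f)=(f\circ G)(0)$. By Matlis duality, $I\mapsto I^\perp=\{G\mid I\circ G=0\}$ is a bijection from ideals of $R$ to submodules of $\Gamma$. Homogeneous ideals of $k[z,y]$ are identified with the ideals of $R$ generated by forms.

If $R/I$ is Cohen--Macaulay of dimension $d$, prime avoidance gives coordinates in which $\uz=z_1,\dots,z_d$ is regular on $R/I$. A linear change of coordinates suffices if $k$ is infinite. We may therefore fix non-zero polynomials $H=(H^{(1)},\dots,H^{(\tau)})$ in $k_{DP}[Y]$ and study the set
$$
\cI(H)=\{I\subset R\mid \uz\text{ is regular on }R/I\text{ and }(I+(\uz))^\perp=\langle H\rangle\}.
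$$
The Gorenstein quotients are those which occur for $\tau=1$. We put
$$
s_i=\deg H^{(i)},\qquad s=\max_i s_i,\qquad I_0=\ann_Q\langle H\rangle,\qquad B=Q/I_0,\qquad e=\dim_kB.
$$

Throughout, $T$ is $S$ or a non-zero quotient of $S$. We set
$$
P=T[y_1,\dots,y_c],\qquad E=P\varepsilon_1\oplus\dots\oplus P\varepsilon_\tau,\qquad \deg\varepsilon_i=s-s_i.
$$
For $\tau=1$ we have $E=P$. We write $P_{\le a}$ and $E_{\le a}$ for the $T$-spans of the monomials $y^\alpha$, respectively $y^\alpha\varepsilon_i$, of degree at most $a$. Note that $E_{\le a+b}=P_{\le a}E_{\le b}$ if $b\ge s$.

We view $H$ as the linear form $f\varepsilon_i\mapsto H^{(i)}(f)$ on $E/\n E$. The map $f\varepsilon_i\mapsto f\circ H^{(i)}$ sends $E/\n E$ onto $\langle H\rangle=\Hom_k(B,k)$. It kills the monomials of degree greater than $s$, and sends those of degree $s$ to constants. Choose sets of monomials $\cB\subset P_{\le s}$ and $\cB'\subset E_{\le s}$ which give bases of $B$ and of $\langle H\rangle$, with $\cB'=\cB$ if $\tau=1$. Let $V$ and $V'$ be their $T$-spans.

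\begin{definition}
A \emph{lifting} of $H$ over $T$ is a $T$-linear map $\Phi:E\to T$ which reduces to $H$ modulo $\n$. A \emph{lifting of degree $N$} is a $T$-linear map $F:E_{\le N}\to T$ with the same property. We identify it with the $\tau$ polynomials
$$
F^{(i)}=\sum_{|\alpha|\le N-s+s_i}F(y^\alpha\varepsilon_i)\,Y^{[\alpha]}.
$$
A lifting is \emph{normalized} if it agrees with $H$ on $b\varepsilon_i$ for all $b\in\cB$ and all $i$. The catalecticant $\Cat_{a,b}(F)$ is the matrix of the bilinear form $(f,g)\mapsto F(fg)$ on $P_{\le a}\times E_{\le b}$.
\end{definition}

Let $a,b\ge s$. The pairing $(u\mid w)=F(uw)$ on $V\times V'$ is perfect, because it is so modulo $\n$. We say that $\Cat_{a,b}(F)$ \emph{has rank $e$} if its minors of size $e+1$ vanish. For $T=S$ this is the usual rank over the field of fractions. Define projections $\pi:P_{\le a}\to V$ and $\pi':E_{\le b}\to V'$ by
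$$
(\pi f\mid w)=F(fw),\qquad (u\mid\pi'g)=F(ug)\qquad(u\in V,\ w\in V').
$$

\begin{lemma}\label{rank}
Let $s\le a,b\le\infty$ and $K=\{f\in P_{\le a}\mid F(fE_{\le b})=0\}$. The following are equivalent:
\begin{enumerate}
\item[(i)] $\Cat_{a,b}(F)$ has rank $e$;
\item[(ii)] $F(fg)=(\pi f\mid\pi'g)$ for all $f\in P_{\le a}$ and $g\in E_{\le b}$;
\item[(iii)] $K=\ker\pi$;
\item[(iv)] $P_{\le a}=V+K$.
\end{enumerate}
If $T$ is Artinian, they are also equivalent to $\dim_kP_{\le a}/K=e\dim_kT$.
\end{lemma}
\begin{proof}
Border the invertible block $\cB\times\cB'$ by a row $f$ and a column $g$. The resulting minor is a unit times $F(fg)-(\pi f\mid\pi'g)=F((f-\pi f)g)$. So (i) implies (ii), and (ii) is equivalent to (iii). Under (ii) the matrix factors through $V$, which gives (i). The rest follows from $K\subset\ker\pi$ and $P_{\le a}=V\oplus\ker\pi$.
\end{proof}

We call a lifting $\Phi$ \emph{flat} if $\Cat_{\infty,\infty}(\Phi)$ has rank $e$. To any lifting we attach the ideal
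$$
J_\Phi=\{f\in P\mid\Phi(fE)=0\}.
$$
Suppose that the $H^{(i)}$ are forms and that $T$ is the quotient of $S$ by a homogeneous ideal. A lifting is then called \emph{homogeneous} if it sends each monomial $g$ to a form of degree $\deg g-s$. In that case $\pi$ and $\pi'$ preserve the total degree in $z,y$, since their values are the unique solutions of homogeneous equations. For $\tau=1$ a homogeneous lifting is automatically normalized.

\begin{proposition}\label{ideals}
The map $\Phi\mapsto J_\Phi$ is a bijection from normalized flat liftings over $T$ to ideals $J\subset P$ which reduce to $I_0$ and satisfy $P=V\oplus J$. It commutes with passing to quotients of $T$. For $T=S$, the map $\Phi\mapsto J_\Phi R$ is a bijection onto $\cI(H)$. If the $H^{(i)}$ are forms, homogeneous liftings correspond to homogeneous ideals.
\end{proposition}
\begin{proof}
If $\Phi$ is flat, then $J_\Phi=\ker\pi$. This is a complement of $V$, its formation commutes with quotients of $T$, and it reduces to $I_0$. Conversely, given $J$, let $p:P\to V$ be the projection along $J$. Extend $H^{(i)}$ linearly over $T$. Then $\Phi(f\varepsilon_i)=H^{(i)}(pf)$ is the only normalized lifting which kills $JE$. It is flat by Lemma \ref{rank}, and $J_\Phi=J$.

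Let $T=S$. If $I\in\cI(H)$, then $R/I$ is generated by $\cB$ over $S$, by completeness. It is free on $\cB$ because $\uz$ is regular. Thus $J=I\cap P$ is an ideal as above, and $P/J=R/I$. Conversely, for any such $J$ the ring $P/J$ is finite and free over $S$ with closed fibre $B$. Hence it is a complete local ring whose maximal ideal contains the $y_i$. So $P/J=R/JR$ and $JR\in\cI(H)$.

Finally, the elements $f-\pi f$, for $f$ a monomial, span $J_\Phi$. They are forms if $\Phi$ is homogeneous. If the ideal is homogeneous, then $p$ preserves degrees and $\Phi$ is homogeneous.
\end{proof}

We now compare liftings with the families of \cite{ER17}. Let $\tau=1$ for the rest of this section.

\begin{lemma}\label{oneform}
Let $0\ne G\in k_{DP}[Z]$, $\fa=\ann_S(G)$ and $T=S/\fa$. Choose $\sigma\in S$ with $\sigma\circ G=1$. The rule $D(f)=G(\Phi(f))$ gives a bijection between flat liftings $\Phi$ over $T$ and polynomials $D\in\Gamma$ such that
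$$
\fa\circ D=0,\qquad\sigma\circ D=H,\qquad\dim_k\langle D\rangle=e\dim_kT.
$$
Moreover $\ann_P(D)=J_\Phi$.
\end{lemma}
\begin{proof}
The pairing $(a,a')\mapsto G(aa')$ on $T$ is perfect. So the rule identifies $\Hom_T(P,T)$ with $\Hom_k(P,k)$, and $\ann_P(D)=J_\Phi$. Since $G(\sigma a)$ is the residue of $a$ modulo $\n$, the map $\Phi$ is a lifting exactly when $\sigma\circ D=H$. By Lemma \ref{rank}, flatness is the condition on the dimension. If $\Phi$ is flat, the $y_i$ are nilpotent in $P/J_\Phi$, so $D$ is a polynomial.
\end{proof}

Let $\gamma_1,\dots,\gamma_d$ be the unit vectors and $\one=(1,\dots,1)$. For $L=(l_1,\dots,l_d)$ put $(\uz^L)=(z_1^{l_1},\dots,z_d^{l_d})$. Let $\Lambda\subset\mathbb N_+^d$ be non-empty and closed downwards. Following \cite{ER17}, a family $\{H_L\}_{L\in\Lambda}$ in $\Gamma$ is \emph{admissible} if the following hold whenever the indices lie in $\Lambda$:
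\begin{enumerate}
\item[(A1)] $z_i\circ H_L$ equals $H_{L-\gamma_i}$ if $l_i\ge2$, and $0$ if $l_i=1$;
\item[(A2)] $\ann_R(H_L)\circ H_{L+\gamma_i}=\langle H_{L-(l_i-1)\gamma_i}\rangle$.
\end{enumerate}
The $G_d$-admissible modules are those generated by an admissible family with $\Lambda=\mathbb N_+^d$.

\begin{proposition}\label{dictionary}
Admissible families indexed by $\Lambda$ with $H_\one=H$ are in bijection with flat liftings over $S/\bigcap_{L\in\Lambda}(\uz^L)$. Here $H_L(f)$ is the coefficient of $z^{L-\one}$ in $\Phi(f)$.
\end{proposition}
\begin{proof}
Assume (A1) and put $\delta(L)=\dim_k\langle H_L\rangle$. Contraction by $z_i$ maps $\langle H_{L+\gamma_i}\rangle$ onto $\langle H_L\rangle$. Its kernel is $\ann_R(H_L)\circ H_{L+\gamma_i}$, which contains $H_{L-(l_i-1)\gamma_i}$. Hence (A2) says that
$$
\delta(L+\gamma_i)=\delta(L)+\delta(L-(l_i-1)\gamma_i).
$$
By induction on $|L|$, these equalities all hold if and only if $\delta(L)=e\,l_1\cdots l_d$ on $\Lambda$. By Lemma \ref{oneform} with $G=Z^{[L-\one]}$, this means that each $H_L$ comes from a flat lifting over $S/(\uz^L)$. Condition (A1) says that these liftings are compatible. A compatible system is the same as a lifting modulo the intersection, and the latter is flat exactly when all members of the system are.
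\end{proof}

\section{Finite structure of the inverse system}

We have to decide when a lifting of finite degree extends to a flat lifting. The key is a fact about matrices. For two complex matrices it is familiar from the construction of the Hilbert scheme of the plane, \cite[Chapter 2]{Nak99}.

\begin{lemma}\label{commute}
Let $M_1,\dots,M_c$ be endomorphisms of a non-zero finite free $T$-module $V$, and let $v\in V$. Assume that modulo $\n$ the $M_i$ commute and $v$ is a cyclic vector for them. If the image of every commutator $[M_i,M_j]$ lies in $Tv$, then the $M_i$ commute.
\end{lemma}
\begin{proof}
Write $[M_i,M_j](u)=\lambda_{ij}(u)v$, with $\lambda_{ij}\in\Hom_T(V,T)$. Over $T[\![\alpha,\beta]\!]$ put $X=1-\alpha M_i$ and $Y=1-\beta M_j$. Then $XY=YX+\alpha\beta\,v\lambda_{ij}$, so
$$
\det(XY)=\det(YX)\bigl(1+\alpha\beta\,\lambda_{ij}(X^{-1}Y^{-1}v)\bigr).
$$
The two determinants are the same unit. Therefore
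\begin{equation}\label{det}
\lambda_{ij}(M_i^aM_j^bv)=0\qquad\text{for all }a,b\ge0.
\end{equation}
On the other hand, the Jacobi identity gives
\begin{equation}\label{jacobi}
\lambda_{ij}(u)M_lv+\lambda_{jl}(u)M_iv+\lambda_{li}(u)M_jv\in Tv\qquad\text{for all }u\in V.
\end{equation}

Renumber so that, modulo $\n$, the vectors $v,M_1v,\dots,M_mv$ form a basis of the span of $v,M_1v,\dots,M_cv$. They are then part of a basis of $V$. Since $v$ is cyclic, every $M_j$ is modulo $\n$ a linear combination of $1,M_1,\dots,M_m$. By Nakayama's lemma the vectors $M_1^{a_1}\cdots M_m^{a_m}v$ generate $V$. If $m=0$, then $V$ has rank one and we are done.

We show that $\lambda_{1j}=0$ for all $j$. For $m=1$ this follows from \eqref{det}. For $m\ge2$ we first get $\lambda_{12}=0$: from \eqref{det} if $m=2$, and from \eqref{jacobi} with indices $1,2,3$ if $m\ge3$. Then \eqref{jacobi} with indices $1,2,j$ gives $\lambda_{1j}=0$. Finally, \eqref{jacobi} with $l=1$ reads $\lambda_{ij}(u)M_1v\in Tv$, so $\lambda_{ij}=0$.
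\end{proof}

\begin{proposition}\label{odd}
Let $F$ be a lifting of degree $2s+1$ over $T$. If $\Cat_{s+1,s}(F)$ and $\Cat_{s,s+1}(F)$ have rank $e$, then $F$ extends to a unique flat lifting. The extension is homogeneous if $F$ is.
\end{proposition}
\begin{proof}
Define $M_i:V\to V$ by $M_iu=\pi(y_iu)$. Modulo $\n$, this is multiplication by $y_i$ on $B$. For $u\in V$ and $g\in E_{\le s}$, the first rank condition gives
\begin{equation}\label{adjoint}
(M_iu\mid\pi'g)=F(y_iug)=(u\mid\pi'(y_ig)).
\end{equation}
For $f\in P_{\le s}$ and $w\in V'$, the second gives $F(f\,y_iw)=F(\pi(f)\,y_iw)$. That is,
\begin{equation}\label{mult}
\pi(y_if)=M_i\pi(f).
\end{equation}

\medskip
\noindent{\bf Claim:} The $M_i$ commute.

\noindent For $g\in E_{\le s-1}$, applying \eqref{adjoint} twice yields $(M_iM_ju\mid\pi'g)=(u\mid\pi'(y_iy_jg))$. So the image of $[M_i,M_j]$ is orthogonal to $\pi'(E_{\le s-1})$. Now $V'/\n V'=\langle H\rangle$ is spanned by the image of $E_{\le s-1}$ and the constant polynomial $1$. Hence $V'$ has a basis $w_1,\dots,w_e$ such that $w_1,\dots,w_{e-1}\in\pi'(E_{\le s-1})$ and $w_e$ reduces to $1$. Let $v\in V$ be the last vector of the dual basis. All commutators have image in $Tv$. The class of $v$ in $B$ has constant term $1$, so it is a unit, hence a cyclic vector. The claim follows from Lemma \ref{commute}.

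\medskip
We can now define $\Phi(f\varepsilon_i)=(f(M)\pi(1)\mid\pi'\varepsilon_i)$ for $f\in P$. This map reduces to $H$. It is flat, since the form $\Phi(fg)$ factors through $f\mapsto f(M)\pi(1)\in V$. For $f\in P_{\le s+1}$ and $g\in E_{\le s}$, the identities \eqref{adjoint} and \eqref{mult} give
$$
\Phi(fg)=(f(M)\pi(1)\mid\pi'g)=(\pi f\mid\pi'g)=F(fg).
$$
Thus $\Phi$ extends $F$.

Every flat extension satisfies
\begin{equation}\label{recursion}
\Phi(fg)=\Phi(\pi(f)g)\qquad(f\in P_{\le s+1},\ g\in E),
\end{equation}
where $\pi(f)\in P_{\le s}$ depends only on $F$. A monomial of $E$ of degree greater than $2s+1$ is divisible by a monomial $f$ of degree $s+1$. So \eqref{recursion} determines $\Phi$ by induction on the degree, and it preserves homogeneity.
\end{proof}

In the Gorenstein case one more degree can be saved. Let $\mu:\Sym^2_Q(I_0)\to Q$ be the multiplication map. A bar over a polynomial denotes its reduction modulo $\n$.

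\begin{lemma}\label{small}
Let $\tau=1$, let $T$ be Artinian, and let $0\ne\eta\in\n T$ satisfy $\n\eta=0$. Let $\Phi$ be a lifting over $T$ which is flat modulo $\eta$, and put $\mathcal J=\{f\in P\mid\Phi(fP)\subset\eta T\}$. There is a unique $k$-linear form $\beta_\Phi$ on $\Sym^2_Q(I_0)$ such that
$$
\Phi(fg)=\beta_\Phi(\bar f\cdot\bar g)\,\eta\qquad(f,g\in\mathcal J).
$$
It has the following properties.
\begin{enumerate}
\item[(i)] $\Phi$ is flat if and only if $\beta_\Phi=0$.
\item[(ii)] The liftings congruent to $\Phi$ modulo $\eta$ are the $\Phi+\eta\psi$ with $\psi\in\Hom_k(Q,k)$, and $\beta_{\Phi+\eta\psi}=\beta_\Phi+\psi\mu$.
\item[(iii)] If $c\le3$, then $\beta_\Phi$ vanishes on $\ker\mu$.
\end{enumerate}
\end{lemma}
\begin{proof}
Flatness modulo $\eta$ gives $\mathcal J=\ker\pi\oplus\eta V$. So $\mathcal J$ maps onto $I_0$, with kernel $\n\ker\pi\oplus\eta V$. If $f$ lies in this kernel and $g\in\mathcal J$, then $\Phi(fg)\in\n\eta=0$. Hence the formula defines a symmetric bilinear form on $I_0$. It factors through $\Sym_Q^2(I_0)$ because $\mathcal J$ is an ideal. Since $\Phi(V\ker\pi)=0$, flatness means that $\Phi(\ker\pi\cdot\ker\pi)=0$, which proves (i). Adding $\eta\psi$ does not change $\mathcal J$, and (ii) follows.

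For (iii), put $T'=T/\eta T$. The ring $P/\mathcal J$ is free over $T'$, so its minimal resolution over $T'[\![y]\!]$ lifts that of $B$. It is a Koszul complex if $c\le2$. If $c=3$, it is the Pfaffian complex of an alternating matrix, by the structure theorem for perfect Gorenstein ideals of grade three in a Noetherian local ring, \cite[Theorem 2.1]{BE77}. Lift the generators, or the alternating matrix, to $T[\![y]\!]$. The resulting complex is acyclic modulo $\n$, so it resolves a $T$-free quotient of $P$ which lifts $P/\mathcal J$. Lift the linear form $\Phi$ modulo $\eta$ to this free module. We obtain a flat lifting $\Phi+\eta\psi$, and so $\beta_\Phi=-\psi\mu$.
\end{proof}

\begin{lemma}\label{degrees}
Let $\tau=1$ and $c\ge2$, and let $I_0\subset\m^2$ be homogeneous. Then:
\begin{enumerate}
\item[(i)] $I_0$ is generated in degrees at most $s$, and $\m^{2s+1}\subset I_0^2$;
\item[(ii)] if $c\ge3$, then $\m^{2s}\subset I_0^2$;
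\item[(iii)] if $c\ge4$, then $\mu$ is injective in degrees at least $2s+1$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $(C_\bullet,\partial)$ be the minimal graded free resolution of $B$ over $Q$. For $i\ge1$ the generators of $C_i$ have degree at least $i+1$. By the self-duality $C_i\cong C_{c-i}^*(-c-s)$, they have degree at most $s+i-1$ for $1\le i\le c-1$. In particular the $B$-module $I_0/I_0^2$ is generated in degrees at most $s$, so it vanishes above degree $2s$. As $\m^{s+1}\subset I_0$, this proves (i).

Let $\Omega_i=\partial_i(C_i)$. We claim that
$$
(\Omega_i\otimes B)_j=0\qquad\text{for }1\le i\le c-2\text{ and }j\ge2s+i-1.
$$
Since $B$ is Gorenstein, the dual of this space is $\Hom_Q(\Omega_i,B)_{s-j}$. An element of the latter is induced by a map $\varphi:C_i\to Q$ of degree $s-j\le-(s+i-1)$, whose entries must be constants. The entries of $\varphi\partial_{i+1}$ lie in $I_0$ and have degree at most one, so they vanish. As $\Ext^i_Q(B,Q)=0$, the map $\varphi$ factors through $\partial_i$. Its entries therefore lie in $\m$, and $\varphi=0$.

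The case $i=1$ gives (ii). For (iii), consider the surjection $I_0C_1=I_0\otimes C_1\to\Sym^2_Q(I_0)$ given by $a\otimes x\mapsto a\cdot\partial_1x$. It kills $I_0\Omega_2$, and its composite with $\mu$ is $\partial_1$. So $\ker\mu$ is a quotient of $(\Omega_2\cap I_0C_1)/I_0\Omega_2\subset\Omega_2\otimes B$, and the case $i=2$ applies.
\end{proof}

\begin{proposition}\label{even}
Let $\tau=1$, $c\ge2$ and $I_0\subset\m^2$. Let $F$ be a lifting of degree $2s$ over $S$. If $\Cat_{s,s}(F)$ has rank $e$, then $F$ extends to a unique flat lifting. Moreover $I_0$ is generated by polynomials of degree at most $s$.
\end{proposition}
\begin{proof}
Suppose first that $Q_{\le s-1}$ spans $B$. Then $I_0$ is generated in degrees at most $s$. The statement does not depend on $\cB$, so we may take $\cB\subset P_{\le s-1}$. The operators $M_iu=\pi(y_iu)$ satisfy
$$
(M_iu\mid u')=F(y_iuu'),\qquad(M_iu\mid M_ju')=F(y_iy_juu').
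$$
Hence they are self-adjoint and commute. The proof of \eqref{mult} applies to $f\in P_{\le s-1}$, so $\pi f=f(M)\pi(1)$ on $P_{\le s}$. Then $\Phi(f)=(f(M)\pi(1)\mid\pi(1))$ is a flat lifting, and $\Phi(fg)=(\pi f\mid\pi g)=F(fg)$ for $f,g\in P_{\le s}$. Uniqueness follows from \eqref{recursion} with $f$ of degree $s$.

Otherwise some non-zero element of $\langle H\rangle$ vanishes on $Q_{\le s-1}$. It is a form of degree $s$, so it lies outside $\m\circ H$ and generates $\langle H\rangle$. Thus $I_0$ is homogeneous and Lemma \ref{degrees} applies. Refine the $\n$-adic filtration of $S$ to a chain of ideals with quotients of length one. By completeness it suffices to treat one step $T\to T/\eta T$. We assume that $F$ has a unique flat extension over $T/\eta T$, and lift it to some $\Phi$ over $T$ which agrees with $F$ on $P_{\le2s}$.

An element of $I_0$ of degree at most $s$ lifts to $P_{\le s}\cap\ker\pi$. By Lemma \ref{rank}, $\beta_\Phi$ vanishes on the product of two such elements. These products span $\Sym^2_Q(I_0)$ in degrees at most $2s$, because $I_0$ is generated in degrees at most $s$ and a monomial coefficient can be split between the two factors. In higher degrees $\beta_\Phi$ vanishes on $\ker\mu$, by Lemma \ref{small}(iii) if $c\le3$ and by Lemma \ref{degrees}(iii) if $c\ge4$. Working degree by degree, we find $\psi$ which vanishes on $Q_{\le2s}$ and satisfies $\psi\mu=-\beta_\Phi$. It is unique since $\m^{2s+1}\subset I_0^2$. So $\Phi+\eta\psi$ is the unique flat extension over $T$.
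\end{proof}

We can now state the main result.

\begin{theorem}\label{main}
Let $k$ be any field and $d\ge1$. Let $N=2s+1$, or else let $N=2s$ and assume that $\tau=1$, $c\ge2$ and $I_0\subset\m^2$. The following two sets are in bijection:
\begin{enumerate}
\item[(i)] the set $\cI(H)$ of ideals $I$ such that $R/I$ is Cohen--Macaulay of dimension $d$ and $(I+(\uz))^\perp=\langle H\rangle$;
\item[(ii)] the normalized liftings $F$ of degree $N$ over $S$ such that $\Cat_{N-s,s}(F)$ and $\Cat_{s,N-s}(F)$ have rank $e$.
\end{enumerate}
In the Gorenstein case $\tau=1$, the lifting $F$ is one polynomial and the two rank conditions coincide.

The ideal $I$ is generated by $\{f\in P_{\le N-s}\mid F(fE_{\le s})=0\}$. Its inverse system is generated by the polynomials $H_L^{(i)}$, $L\in\mathbb N_+^d$, where $H^{(i)}_L(f)$ is the coefficient of $z^{L-\one}$ in $\Phi(f\varepsilon_i)$ and $\Phi$ is the flat extension of $F$.
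\end{theorem}
\begin{proof}
Proposition \ref{ideals} identifies (i) with the normalized flat liftings over $S$. By Propositions \ref{odd} and \ref{even}, restriction to $E_{\le N}$ maps these bijectively onto (ii).

The proposed generators of $I$ form the module $P_{\le N-s}\cap\ker\pi$. It is contained in $I$ and maps onto $I_0\cap Q_{\le N-s}$, which generates $I_0$ in both cases. Since $R/I$ is flat over $S$, we have $I/\n I=I_0k[\![y]\!]$, and Nakayama's lemma applies.

As in Lemma \ref{oneform}, the common annihilator in $P$ of $H_L^{(1)},\dots,H_L^{(\tau)}$ is
$$
\{f\in P\mid\Phi(fE)\subset(\uz^L)\}=J_\Phi+(\uz^L).
$$
So they are polynomials which generate $(I+(\uz^L))^\perp$. The union of these modules is $I^\perp$.
\end{proof}

For the rest of this section we assume that the $H^{(i)}$ are forms and that $I_0\subset\m^2$. Let $\cI^h(H)$ be the set of homogeneous ideals in $\cI(H)$. Their quotients have multiplicity $e$ and regularity $s$. We take $t^*$ from the first row of \eqref{table} if $\tau=1$, and from the second row otherwise.

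\begin{proposition}\label{truncate}
Let $\fa\subset\n^{t^*}$ be a homogeneous $\n$-primary ideal. Every homogeneous normalized flat lifting over $S/\fa$ is the reduction of exactly one such lifting over $S$.
\end{proposition}
\begin{proof}
{\bf Case 1:} $t^*=s+2$. The values of the given lifting on monomials of degree at most $2s+1$ are forms of degree at most $s+1$. They lift uniquely to forms in $S$, and define a normalized lifting $F$ of degree $2s+1$. Let $f,g$ be monomials indexing an entry of $\Cat_{s+1,s}(F)$ or $\Cat_{s,s+1}(F)$. Then $F(fg)-(\pi f\mid\pi'g)$ is a form of degree at most $s+1$ which lies in $\fa$, so it is zero. By Proposition \ref{odd}, $F$ has a unique flat extension, and it is homogeneous. It reduces to the given lifting, by uniqueness over $S/\fa$. Any other solution also restricts to $F$, so it is the same.

\medskip
\noindent{\bf Case 2:} $\tau=1$ and $c\ge2$. Starting from $\fa$, choose a descending chain of homogeneous ideals, cofinal with the powers of $\n$, with quotients of length one. It suffices to treat one step $T\to T/\eta T$, where $\eta$ is a form of degree $m\ge t^*$. Lift the given homogeneous flat lifting over $T/\eta T$ to any homogeneous $\Phi$ over $T$. Forms in $I_0$ lift to forms in $\ker\pi$, so $\beta_\Phi$ is concentrated in degree $s+m$. The other homogeneous choices are the $\Phi+\eta\psi$ with $\psi$ concentrated in degree $s+m$.

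Now $s+m\ge2s+1$ if $c\ne3$, and $s+m\ge2s$ if $c=3$. By Lemmas \ref{small} and \ref{degrees}, in this degree $\mu$ is surjective and $\beta_\Phi$ vanishes on its kernel. So exactly one $\psi$ satisfies $\psi\mu=-\beta_\Phi$.

\medskip
\noindent{\bf Case 3:} $c=2$ and $\tau$ is arbitrary. We argue with ideals, using Proposition \ref{ideals}. The resolution of a flat deformation of $B$ lifts that of $B$. By the Hilbert--Burch theorem, \cite[Theorem 20.15]{Eis95}, the ideals in question, over $S$ or over $S/\fa$, are thus the ideals of maximal minors of the homogeneous lifts of the Hilbert--Burch matrix of $I_0$. Lifting the entries proves existence.

Suppose that two such matrices over $S$ define the same ideal modulo $\fa$. Modulo $\fa$ they differ by homogeneous changes of bases. Lifting these changes, we may assume that the matrices are congruent. The generators of $I_0$ have degree at least $2$ and its syzygies have degree at most $s+2$. So the entries have degree at most $s<t^*$, and the matrices are equal.
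\end{proof}

\begin{theorem}\label{graded}
Let $t\ge t^*$. The map $I\mapsto(I+(z_1^t,\dots,z_d^t))^\perp$ is a bijection between:
\begin{enumerate}
\item[(i)] the set $\cI^h(H)$;
\item[(ii)] the graded submodules $M\subset\Gamma$, killed by $z_1^t,\dots,z_d^t$, such that $M\cap k_{DP}[Y]=\langle H\rangle$ and $\dim_kM=t^de$.
\end{enumerate}
If $\tau=1$, these sets are also in bijection, through $M=\langle D\rangle$, with:
\begin{enumerate}
\item[(iii)] the forms $D\in\Gamma$, killed by $z_1^t,\dots,z_d^t$, such that $(z_1\cdots z_d)^{t-1}\circ D=H$ and $\dim_k\langle D\rangle=t^de$.
\end{enumerate}
\end{theorem}
\begin{proof}
Put $T=S/(z_1^t,\dots,z_d^t)$. By Propositions \ref{ideals} and \ref{truncate}, the set (i) is in bijection with the homogeneous normalized flat liftings over $T$. The conditions in (ii) say that $R/\ann_R(M)$ is a graded $T$-algebra with closed fibre $B$ and length $e\dim_kT$. By Nakayama's lemma, the condition on the length means that it is free on $\cB$. So (ii) corresponds to the same liftings, by Proposition \ref{ideals}. For (iii), apply Lemma \ref{oneform} with $G=Z_1^{[t-1]}\cdots Z_d^{[t-1]}$.
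\end{proof}

\begin{corollary}\label{families}
Let $\tau=1$ and $t\ge t^*$. Every admissible family of forms $\{H_L\}_{|L|\le d+t-1}$ with $H_\one=H$ extends to exactly one admissible family of forms indexed by $\mathbb N_+^d$. Hence it comes from exactly one graded Gorenstein algebra of dimension $d$.
\end{corollary}
\begin{proof}
The intersection of the ideals $(\uz^L)$ with $|L|\le d+t-1$ is $\n^t$. Apply Propositions \ref{dictionary} and \ref{truncate}.
\end{proof}

For comparison, \cite[Proposition 4.2]{ER17} uses all $L$ with $|L|\le(s+2)d$ and assumes that the algebra exists.

\begin{remark}
The forms in Theorem \ref{graded}(iii) have degree $s+d(t-1)$, but the dependence on $d$ can be removed. The proof works for any form $G\in k_{DP}[Z]$ with $\ann_S(G)\subset\n^{t^*}$, using the conditions of Lemma \ref{oneform}. If $k$ is infinite, there is such a $G$ of degree $2t^*-2$: take the sum of the evaluations at points whose evaluations form a basis of the dual of $k[z]_{t^*-1}$. For $c\ge2$, the graded Gorenstein algebras of regularity $s$ are thus encoded by single forms of degree at most $3s$, in every dimension.
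\end{remark}

\section{Examples and sharpness of the bounds}

We first write down the polynomials of Theorem \ref{main} for two local examples from \cite[Section 4]{ER17}.

\begin{example}
Let $c=1$ and $H=Y$. The normalized liftings of degree $3$ are $F=Y+aY^{[2]}+bY^{[3]}$ with $a,b\in\n$. The rank condition is empty, and $I=(y^2-ay+a^2-b)$. For $d=1$, no fixed finite part of the family $\{H_L\}$ distinguishes all the curves $y^2=z^n$. Here they correspond to $F=Y+z^nY^{[3]}$.

Next consider $k[\![\xi^5,\xi^6,\xi^9]\!]$, with $z=\xi^5$, $y_1=\xi^6$ and $y_2=\xi^9$. It is free over $S=k[\![z]\!]$ on $\cB=\{1,y_1,y_1^2,y_1^3,y_2\}$, and $\Phi$ is the coordinate of $y_1^3$. We have $s=3$, and the ring corresponds to
$$
F=Y_1^{[3]}+Y_2^{[2]}+z^3\bigl(Y_1^{[4]}Y_2+Y_1Y_2^{[3]}\bigr)+z^6\,Y_1^{[2]}Y_2^{[4]}.
$$
\end{example}

In the next three examples $d=1$, $s\ge2$, and $k$ is arbitrary.

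\begin{example}\label{noninjective}
Consider the following ideals, where $\lambda\in k$:
\begin{align*}
&(y^{s+1}-\lambda z^{s+1}) && (c=1),\\
&(y_1y_2,\ y_1^s-y_2^s-\lambda z^s) && (c=2),\\
&(y_iy_j\mid i<j)+(y_i^s-p\mid i\ge2),\quad p=y_1^s-\lambda z^{s-1}y_1 && (c\ge2).
\end{align*}
They all lie in $\cI^h(H)$ for $H=\sum_iY_i^{[s]}$. This is clear for the first two. Modulo the products $y_iy_j$, the third is spanned over $k[z]$ by the $y_i^s-p$ and $y_i^m$ with $i\ge2$, $m>s$, and by the $y_1^mp$ with $m\ge1$. So the quotient is free on $1$, $y_1^s$ and the $y_i^m$ with $1\le m<s$.

In each family $\lambda=0$ and $\lambda=1$ give different ideals. These agree modulo $z^{s+1}$, $z^s$ and $z^{s-1}$, respectively.
\end{example}

The next example is an admissible family of forms $H_1,\dots,H_s$ which has no continuation.

\begin{example}\label{obstructed}
Let $c\ge4$ and call the variables $x,u_0,u_1,u_2,w_1,\dots,w_{c-4}$. Over $T=k[z]/(z^{s+1})$ consider
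\begin{align*}
H&=X^{[s]}+U_0^{[s-1]}U_2+U_0^{[s-2]}U_1^{[2]}+\textstyle\sum_jW_j^{[s]},\\
\Phi&=H+z\,XU_0^{[s-1]}U_1+z^2X^{[2]}U_0^{[s]}+z^{s-1}X^{[2s-1]}.
\end{align*}
We prove that the homogeneous lifting $\Phi$ is flat modulo $z^s$, and that no flat lifting over $T$ is congruent to it modulo $z^s$.

Let $\mathfrak p\subset P$ be generated by the products of each $w_j$ with the other $c-1$ variables, and by the $2\times2$ minors of
$$
\begin{pmatrix}z&u_0&u_1&u_2\\ x&u_1&u_2&0\end{pmatrix}.
$$
The terms of $\Phi$ in $X$ alone, or in one $W_j$ alone, vanish on $\mathfrak p$. The sum of the other terms takes the coefficient of $\theta^2\xi^s$ after the substitution $x=z\theta$, $u_i=\theta^i\xi$, $w_j=0$. This substitution maps $\mathfrak p$ into $(\theta^3)$. Hence $\Phi(\mathfrak p)=0$.

Modulo $\mathfrak p$, the ring $P$ is spanned over $T$ by the monomials $x^a$, $u_0^{m-1}u_i$ and $w_j^m$, with $a\ge0$, $m\ge1$ and $0\le i\le2$. Consider the forms of degree $s$
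\begin{align*}
f_0&=u_0^{s-1}u_2-x^s+z^{s-1}x, & f_1&=u_0^{s-1}u_1-zx^{s-1},\\
f_2&=u_0^s-z^2x^{s-2}, & g_j&=w_j^s-u_0^{s-1}u_2.
\end{align*}
Their products with $u_0^{m-1}u_i$ and $w_l^m$, for $1\le m<s$, contain no monomial on which $\Phi$ is non-zero. Their products with $x^a$, for $a<s$, are also killed by $\Phi$, because
$$
\Phi(x^au_0^{s-1}u_{2-i})=z^i\delta_{a,i},\qquad\Phi(x^aw_j^s)=\delta_{a,0},\qquad\Phi(x^m)=\delta_{m,s}+z^{s-1}\delta_{m,2s-1}.
$$
Their products with monomials of degree at least $s$ are sent into $(z^s)$, by homogeneity. So these forms and $\mathfrak p$ lie in $\mathcal J=\{f\mid\Phi(fP)\subset z^sT\}$.

Modulo these elements and $z$, the ring $P$ is spanned by
$$
\cB=\{x^a\mid0\le a\le s\}\cup\{u_0^{m-1}u_i,\ w_j^m\mid1\le m<s\}.
$$
The matrix $(H(bb'))_{b,b'\in\cB}$ is a permutation matrix. Hence $\cB$ is a basis of $B$, and $I_0\subset\m^2$. As $z$ is nilpotent, $P=V+\mathcal J$. By Lemma \ref{rank}, $\Phi$ is flat modulo $z^s$.

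Now apply Lemma \ref{small} with $\eta=z^s$. Only three terms of $f_0f_1$ contribute to its value:
$$
\Phi(f_0f_1)=z\,\Phi(x^{2s-1})+z^{s-1}\Phi(xu_0^{s-1}u_1)-z^s\Phi(x^s)=z^s.
$$
So $\beta_\Phi(\bar f_0\cdot\bar f_1)=1$. The element
$$
\bar f_0\cdot\bar f_1-(u_1u_2)\cdot(u_0^{2s-2})+(xu_1)\cdot(x^{s-1}u_0^{s-1})\in\Sym_Q^2(I_0)
$$
lies in $\ker\mu$. The form $\beta_\Phi$ vanishes on its last two terms, since $u_1u_2$ and $xu_1$ lift to $\mathfrak p$. Thus $\beta_\Phi$ is non-zero on $\ker\mu$, and no $\Phi+z^s\psi$ is flat.
\end{example}

Without the Gorenstein hypothesis, both failures can occur one order later.

\begin{example}\label{CM}
Let $c\ge3$, call the variables $x,u_1,\dots,u_{c-1}$, and take $H=(X^{[s]},U_1,\dots,U_{c-1})$. Let $q\in T[x]$ be monic and reduce to $x^{s+1}$, and let $a_1,\dots,a_{c-1}\in\n T$ be roots of $q$. The quotient of $P$ by
$$
\bigl(q,\ (x-a_j)u_j,\ u_iu_j\mid1\le i,j\le c-1\bigr)
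$$
is the trivial extension of $T[x]/(q)$ by $\bigoplus_jT[x]/(x-a_j)$. So it is free over $T$, with closed fibre $B$.

Taking $T=S$, $a_j=0$ and $q=x^{s+1}-\lambda z^sx$ gives different ideals in $\cI^h(H)$ which agree modulo $z^s$.

Now take $T=k[z]/(z^{s+1})$, $q=x^{s+1}$, $a_2=z$, and all other $a_j=0$. Suppose that $I\in\cI^h(H)$ reduces to this ideal. Then $I$ contains $xu_1$, $(x-z)u_2$, and $x^{s+1}+\lambda z^{s+1}$ for some $\lambda\in k$. Hence it contains $\lambda z^{s+1}u_1$ and $(1+\lambda)z^{s+1}u_2$. Since $z$ is regular, $I$ contains $u_1$ or $u_2$, which is impossible.
\end{example}

\begin{proposition}\label{sharp}
Let $k$ be any field, $c,d\ge1$ and $s\ge2$. For either row of \eqref{table} and every $t$ with $1\le t<t^*$, there is an $H$ in the corresponding class for which the map of Theorem \ref{graded} is not bijective.
\end{proposition}
\begin{proof}
Let $d=1$. By Example \ref{noninjective}, injectivity fails for a Gorenstein $H$ when $c=1$ and $t\le s+1$, when $c=2$ and $t\le s$, and when $c\ge3$ and $t\le s-1$. By Example \ref{obstructed}, surjectivity fails when $c\ge4$ and $t=s$. This settles the first row, and the second row for $c\le2$. For $c\ge3$ in the second row, Example \ref{CM} shows that injectivity fails for $t\le s$ and surjectivity fails for $t=s+1$.

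For $d>1$ use the same examples with $z=z_1$. Different ideals remain different. A flat lifting over $S$ would give one over $k[\![z_1]\!]$ on setting $z_2=\dots=z_d=0$, so the obstructions persist.
\end{proof}

We conclude with the degree of the polynomial in the local Gorenstein case.

\begin{proposition}
Let $c,d\ge1$ and $s\ge3$. Let $N\ge s$ satisfy $N<2s+1$ if $c=1$, and $N<2s$ if $c\ge2$. For $H=\sum_iY_i^{[s]}$, restriction is not a bijection from $\cI(H)$ to the normalized liftings of degree $N$ all of whose catalecticants have rank at most $e$.
\end{proposition}
\begin{proof}
Put $z=z_1$. Homogeneous liftings which agree modulo $z^t$ agree on $P_{\le s+t-1}$. So Example \ref{noninjective} shows that injectivity fails if $c=1$ and $N\le2s$, or if $c\ge2$ and $N\le2s-2$.

Let $c\ge2$ and $N=2s-1$, and put
$$
F=H+z\sum_{i+j=2s-1}Y_1^{[i]}Y_2^{[j]}.
$$
If $a+b=2s-1$, then $\Cat_{a,b}(H)$ has rank at most $e-1$, because $Q_{\le s-1}$ does not span $B$. The second summand contributes a matrix of rank one. So all catalecticants of $F$ have rank at most $e$. A flat extension of $F$ would reduce over $k[z]/(z^2)$ to $H+z\psi$ with $\psi(y_1^{2s-3}y_2^2)=1$. But $y_1^{2s-3}y_2^2\in I_0^2$, and $\psi(I_0^2)=0$ by Lemma \ref{small}, since the constant lifting $H$ is flat. Hence $F$ has no flat extension.
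\end{proof}

\end{document}
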